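# Global Stability of Fulde-Ferrell Superfluids at a Dark-State Feshbach Resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dark-state control of a Feshbach resonance is predicted to produce a Fulde-Ferrell (FF) superfluid in a spin-balanced Fermi gas. The prediction assumes that the pairing field is a single plane wave. We remove this assumption from zero-temperature mean-field theory. The outcome is governed by $\lambda=\kappa R_*$, the product of the photon momentum carried by the dark molecule and the range parameter of the resonance. For $\lambda$ below a universal constant, the FF state is the unique ground state among all periodic pairing fields, at every density and detuning. For every $\lambda<1$, the same holds at both ends of the BCS-BEC crossover. The value $\lambda=1$ is sharp: above it, there is an open region where no plane wave is a ground state and translation symmetry is broken. We also obtain relations for the FF momentum, superfluid density and sound velocities that survive fluctuations to all orders.

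*Introduction.* Pairing at finite momentum was predicted by Fulde and Ferrell [1] and by Larkin and Ovchinnikov [2]. In three-dimensional imbalanced Fermi gases it occupies only a thin strip of the phase diagram [3]. Optical control of Feshbach resonances through a molecular dark state [4] offers another route, because the Doppler effect makes the interaction depend on the pair momentum [5]. He, Hu and Liu [6] predicted that this gives an FF superfluid without imbalance, and Qin *et al.* [7] computed its contacts.

Both calculations minimize the mean-field energy over single plane waves only. This restriction can change the answer. The analogous helical state of a noncentrosymmetric superconductor can give way to a state with several pair momenta [8]. Translation invariance of BCS minimizers has been proved for certain Galilean-invariant interactions [9,10], but those proofs do not cover a drifting Fermi gas. In the FF state of Ref. [6], the atoms drift against the molecules.

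In this Letter, we compare the FF state with all periodic pairing fields, including stripes, crystals and vortex lattices. We prove that it is the unique ground state in a range that spans the whole crossover. We also locate the sharp Doppler coupling above which the ansatz fails at weak pairing.

The main tool is a cubic trace identity for the Bogoliubov-de Gennes (BdG) projector. It expresses the atomic current of an arbitrary inhomogeneous state through its pair amplitudes, up to terms controlled by the excess energy.

*Dark-molecule model.* We set $\hbar=1$. In Ref. [6], two lasers with Rabi frequencies $\Omega_{1,2}$ and wave vectors $\mathbf k_{1,2}$ shift the resonant molecule by

$$\Sigma_1=\frac{|\Omega_1|^2/4}{I_{\rm e}-|\Omega_2|^2/(4I_2)},$$

where $I_{\rm e}$ and $I_2$ are the Doppler-shifted one- and two-photon detunings. We take the dark-state limit $|I_{\rm e}I_2|\ll|\Omega_2|^2$, in which $\Sigma_1=-rI_2$ with $r=|\Omega_1/\Omega_2|^2$. As in Ref. [7], we neglect background scattering.

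The inverse molecular propagator is then $(1+r)[q_0-(\mathbf q+\boldsymbol\kappa)^2/4m-\text{const}]$, with $\boldsymbol\kappa=r(\mathbf k_1-\mathbf k_2)/(1+r)$. This is a two-channel model [11] with one dark molecule $b$:

$$\mathcal H=-\sum_{j=\uparrow,\downarrow}\psi_j^\dagger\frac{\nabla^2}{2m}\psi_j+b^\dagger\Big[\frac{(-i\nabla+\boldsymbol\kappa)^2}{4m}+\nu_0\Big]b-g(b^\dagger\psi_\downarrow\psi_\uparrow+{\rm H.c.}).\tag{1}$$

Here $g^2=4\pi/(m^2R_*)$ and $R_*=(1+r)R_0$, where $R_0=1/(ma_{\rm bg}\Delta\mu\Delta B)$ is the range parameter of the undressed resonance. The other molecular levels lie megahertz away, and "ground state" always refers to the dark branch (1).

The control parameter is

$$\lambda=\kappa R_*=r\,|\mathbf k_1-\mathbf k_2|\,R_0 .\tag{2}$$

For the $^{40}$K setup of Ref. [6], $\lambda\simeq0.0227\,r$. Their choice $\Omega_1/\Omega_2=6$ gives $\lambda\simeq0.82$.

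We now set $2m=1$, take the $z$ axis along $-\boldsymbol\kappa$, and write $\int$ for $\int d^3k/(2\pi)^3$. The renormalized detuning is $\nu=\nu_0-g^2\int1/(2k^2)$. At chemical potential $\mu$, the molecule enters only through

$$w(\mathbf q)=\frac1{8\pi}\Big[-\eta-\frac{\lambda q_z}{2}+R_*\Big(\frac{q^2}{4}-\mu\Big)\Big],\tag{3}$$

where $\eta=-R_*(\kappa^2/4+\nu/2)$ is the inverse scattering length of a pair at rest.

*Two-body problem.* A dimer of momentum $\mathbf q$ and energy $2\mu$ satisfies $8\pi w(\mathbf q)+\sqrt{q^2/4-\mu}=0$. It reaches the bottom of the continuum, $\mu=0$, when

$$\eta=\tfrac12(q-\lambda q_z)+\tfrac14R_*q^2 .$$

For $\lambda\le1$, this first happens at $\mathbf q=0$ and $\eta=0$. For $\lambda>1$, it first happens at $\mathbf q=q_c\hat{\mathbf z}$ and $\eta=\eta_c$, where

$$q_c=\frac{\lambda-1}{R_*},\qquad \eta_c=-\frac{(\lambda-1)^2}{4R_*}.\tag{4}$$

A fast dimer then becomes bound while slow atoms still have a negative scattering length. Two kinds of pairs can therefore compete.

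*Many-body theory.* We allow any pairing field $\varphi(\mathbf r)=g\langle b\rangle=\sum_{\mathbf q}\varphi_{\mathbf q}e^{i\mathbf q\cdot\mathbf r}$ given by a finite sum over an arbitrary, arbitrarily shifted, reciprocal lattice. Such fields approximate every smooth periodic texture. With $\mathbf p=-i\nabla$, let

$$\Gamma=\begin{pmatrix}\gamma&\alpha\\ \alpha^\dagger&1-\gamma'\end{pmatrix}\quad\text{project onto the negative spectrum of}\quad\begin{pmatrix}p^2-\mu&-\varphi\\-\varphi^*&\mu-p^2\end{pmatrix}.$$

With traces taken per unit volume, the grand potential at zero temperature is

$$\Omega[\varphi]={\rm Tr}\,(p^2-\mu)(\gamma+\gamma')-2{\rm Re\,Tr}\,\varphi^*\alpha+\sum_{\mathbf q}\Big[w(\mathbf q)+\int\frac1{2k^2}\Big]|\varphi_{\mathbf q}|^2 .\tag{5}$$

We parametrize the FF branch $\varphi=\Delta e^{iQz}$ by $\tilde\mu\in\mathbb R$ and $\Delta>0$. Define

$$\xi=k^2-\tilde\mu,\qquad E=\sqrt{\xi^2+\Delta^2},\qquad\sigma=\xi/E .$$

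The open-channel density is $n_a=\int(1-\sigma)$, the molecular density is $n_b=\Delta^2/g^2$, and $n=n_a+2n_b$. Let $Z=2n_b/n$ be the closed-channel fraction, and set $\tilde\lambda=\lambda(1-Z)$. For a gapped state, the stationarity conditions of Ref. [6] become

$$Q=\kappa Z=\frac{\tilde\lambda\Delta^2}{8\pi n_a},\qquad\mu=\tilde\mu+\frac{Q^2}4,\qquad w(Q\hat{\mathbf z})=\chi\equiv\int\Big(\frac1{2E}-\frac1{2k^2}\Big).\tag{6}$$

The last equation fixes $\nu$. At fixed $n$, as $\Delta$ grows from $0$ to $g\sqrt{n/2}$, $\nu$ passes continuously from $+\infty$ to $-\infty$. The branch thus reaches every density and detuning.

The quasiparticle energies are $E\pm d$, with $d=Qk_z$. In Sec. A we show that $|d|\le\tilde\lambda E$. More precisely, the state is gapped at every coupling whenever $\tilde\lambda\le1$.

*Finite-momentum superfluidity.* Our first result is the following.

**Theorem 1.** *There are universal constants $c_0,\epsilon_0>0$, and for each $\lambda_1<1$ a constant $\epsilon_1>0$, such that the state (6) is the unique minimizer of (5), up to a constant phase, in each of these cases:*

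*(i) $\tilde\lambda\le c_0$, with $\tilde\mu$ and $\Delta$ arbitrary;*

*(ii) $\tilde\lambda\le1$, $\tilde\mu>0$ and $\Delta\le\epsilon_0\tilde\mu$;*

*(iii) $\tilde\lambda\le\lambda_1$, $\tilde\mu<0$ and $\Delta\le\epsilon_1|\tilde\mu|$.*

Since $\tilde\lambda\le\lambda$, case (i) covers the entire crossover, including unitarity, once $\lambda\le c_0$. For every $\lambda<1$, cases (ii) and (iii) cover its BCS and BEC ends. Minimality at fixed $\mu$ also rules out phase separation at fixed density.

The proof of (i) and (ii) rests on an explicit bound. Measure $\mathbf q$ from $Q\hat{\mathbf z}$, and let subscripts 1 and 2 denote evaluation at $\mathbf k\pm\mathbf q/2$. Define $T=A+L-M$, with

$$A=E_1+E_2,\quad L=\frac{Qq_z}2(\sigma_1+\sigma_2)+3Qk_z(\sigma_1-\sigma_2),\quad M=Q^2q_z^2\Big(\frac1{E_1}+\frac1{E_2}\Big).$$

If $|d|\le E/6$ and $T>0$ everywhere, then every field, however far from the FF state, obeys

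$$\Omega[\varphi]-\Omega_{\rm FF}\ge\sum_{\mathbf q}G(\mathbf q)|\varphi_{\mathbf q}|^2,\qquad G(\mathbf q)=\int\Big(\frac1{2E}-\frac1T\Big)-\frac{\tilde\lambda q_z}{16\pi}+\frac{R_*q^2}{32\pi}.\tag{7}$$

We have $G(0)=0$. The atomic and molecular currents cancel in $\nabla G(0)$ precisely because $Q=\kappa Z$. At large $q$ the integral grows as $q/16\pi$, which is the origin of the threshold $\tilde\lambda=1$.

This threshold cannot be raised.

**Theorem 2.** *For every $\lambda>1$, there are states (6), with $\Delta/\tilde\mu>0$ and $\tilde\mu R_*^2$ arbitrarily small, that minimize (5) among all plane waves but are unstable to a second wave of momentum near $q_c\hat{\mathbf z}$. Hence, on an open set of $(\mu,\nu)$, the infimum of (5) is strictly below the energy of every plane wave, gapped or gapless, and of the normal state.*

Plane waves are the only fields that are translation invariant up to a phase. The ground state in this region therefore breaks translation symmetry spontaneously, which the FF state does not. The fast dimers of Eq. (4) start to condense inside the paired Fermi sea before they can replace it.

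Theorems 1(ii) and 2 together give a sharp statement: the weakly paired FF state is the ground state at all densities if and only if $\lambda\le1$. For the $^{40}$K setup, the threshold is $\Omega_1/\Omega_2\simeq6.6$.

*Beyond mean field.* Suppose that the exact state is a uniform superfluid with conserved momentum $NQ/2$, the standard situation at zero temperature [13]. This holds order by order in fluctuations about the gapped state (6). Nonperturbatively, it is an assumption. A Galilean transformation (Sec. F) then gives, with $m$ restored,

$$Q=\kappa Z=\frac{\lambda\,\mathcal C}{2\pi n},\qquad\frac n{n_s}=1-\frac\kappa{2m}\frac{\partial Q}{\partial\nu},\qquad c_+-c_-=-\frac{n_s}m\frac{\partial Q}{\partial n}.\tag{8}$$

Here $\mathcal C=4\pi n_b/R_*$ is the contact density [14], $n_s$ is the superfluid density along $z$ at fixed $n$, and $c_\pm$ are the sound speeds along $\pm\mathbf Q$. The last two relations are counterparts of known ones for spin-orbit-coupled Bose gases [15].

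At unitarity with $k_FR_*\ll1$, the measured low-temperature value $\mathcal C/(nk_F)=3.07(6)$ [16] gives $Q=0.49(1)\lambda k_F$ to first order in $\lambda$. At this order $Q\propto n^{1/3}$, so $c_+-c_-=-Q/3m$. The sign is opposite to the simple Doppler estimate $Q/m$ mentioned in the Supplemental Material of Ref. [6].

*Summary.* The dark-state FF superfluid is the unrestricted mean-field ground state throughout the crossover for small $\kappa R_*$, and at both ends for all $\kappa R_*<1$. For $\kappa R_*>1$, translation symmetry breaks in part of the phase diagram.

Some questions remain open. We have not evaluated the constants in Theorem 1. For $c_0<\lambda<1$, a bounded window of $\tilde\mu/\Delta$ is undecided, and we do not claim to cover the resonant example of Ref. [6]. The region constructed for Theorem 2 is narrow, and we have not determined the optimal pattern in it.

## Supplemental Material

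Momentum integrals run over a ball whose radius is sent to infinity at the end. At large $k$, the kernel of $\alpha$ is $\varphi_{\mathbf q}/2k^2+O(k^{-4})$, and those of $\gamma,\gamma'$ are $O(k^{-4})$. The only divergent tails are isotropic multiples of $k^{-2}$, and they cancel in (5). Shifting the center of the ball changes such integrals by a vanishing amount, so we may shift momenta and use cyclicity of the trace. We write $E_*=k_*^2=\sqrt{\tilde\mu^2+\Delta^2}$.

### A. Quasiparticle gap

Put $u=k-E_*/k$ and $v^2=2(E_*-\tilde\mu)<4E_*$. Then $E^2=k^2(u^2+v^2)$, so $E\ge vk$. Integrating by parts and changing variables gives

$$n_a=\frac{\Delta^2}{3\pi^2}\int_0^\infty\frac{k^4dk}{E^3}=\frac{\Delta^2}{6\pi^2}\int_{-\infty}^\infty\frac{(u^2+2E_*)\,du}{\sqrt{u^2+4E_*}\,(u^2+v^2)^{3/2}} .$$

The last integrand increases with $E_*$ at fixed $v$. Replacing $4E_*$ by $v^2$ gives $n_a>\Delta^2/(8\pi v)$. By (6), $Q<\tilde\lambda v$ for $\tilde\lambda>0$, and hence $|d|<\tilde\lambda E$.

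### B. Trace identity

Conjugate the BdG operator with ${\rm diag}(e^{iQz/2},e^{-iQz/2})$. Its diagonal entries become $\pm\xi+d$, and $\mathbf q$ is now measured from $Q\hat{\mathbf z}$. By (3) and (6),

$$w(Q\hat{\mathbf z}+\mathbf q)=\chi-\frac{\tilde\lambda q_z}{16\pi}+\frac{R_*q^2}{32\pi}.$$

Let $\alpha_{\mathbf q}(\mathbf k)$ be the kernel of $\alpha$ between $\mathbf k\pm\mathbf q/2$, and write $\langle f\rangle=\sum_{\mathbf q}\int f|\alpha_{\mathbf q}|^2$. Set $s=1-2\gamma$ and $s'=1-2\gamma'$. The relation $\Gamma^2=\Gamma$ reads

$$s^2=1-4\alpha\alpha^\dagger,\qquad s'^2=1-4\alpha^\dagger\alpha,\qquad s\alpha=\alpha s'.\tag{S1}$$

In particular, $\|s\|,\|s'\|\le1$ and $\|\alpha\|\le1/2$.

Let $\delta s=s-\sigma$ and $\delta s'=s'-\sigma$. Expand ${\rm Tr}\,E(\delta s^2+\delta s'^2)$ using (S1), $E\sigma=\xi$ and $\Omega_{\rm FF}=\int(\xi-E+\Delta^2/2E)$. This gives

$$\begin{aligned}\Omega-\Omega_{\rm FF}={}&\tfrac14{\rm Tr}\,E(\delta s^2+\delta s'^2)+{\rm Tr}\,d(\gamma-\gamma')\\&+\sum_{\mathbf q}\Big\{\int\Big[A|\alpha_{\mathbf q}|^2-2{\rm Re}\,\varphi_{\mathbf q}^*\alpha_{\mathbf q}+\frac{|\varphi_{\mathbf q}|^2}{2E}\Big]+\Big(\frac{R_*q^2}{32\pi}-\frac{\tilde\lambda q_z}{16\pi}\Big)|\varphi_{\mathbf q}|^2\Big\}.\end{aligned}\tag{S2}$$

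For $\kappa=0$, this is a zero-temperature form of the argument in Ref. [9]. The new obstacle is the drift term ${\rm Tr}\,d(\gamma-\gamma')$, which is linear in $\delta s$ and $\delta s'$.

We remove it with a cubic trace, a device suggested by the index of a pair of projections [12]. Since $d$ and $\sigma$ commute,

$$R[s]\equiv{\rm Tr}\,d\big(\delta s\,s\,\delta s+\tfrac12\sigma\,\delta s^2\big)={\rm Tr}\,d\big(s^3-\tfrac32\sigma s^2+\tfrac12\sigma^3\big).$$

Insert $s^3=s-4\alpha s'\alpha^\dagger$ and $s'^3=s'-4\alpha^\dagger\alpha s'$, and subtract:

$${\rm Tr}\,d(s-s')=R[s]-R[s']+4\,{\rm Tr}\,s'\alpha^\dagger[d,\alpha]-6\langle d_1\sigma_1-d_2\sigma_2\rangle .$$

By (S1), ${\rm Tr}\,s'\alpha^\dagger[d,\alpha]={\rm Tr}\,s[d,\alpha]\alpha^\dagger$. Average these two forms and split off $\sigma$. The kernel of $[d,\alpha]$ is $Qq_z\alpha_{\mathbf q}$, and $L=3(d_1\sigma_1-d_2\sigma_2)-Qq_z(\sigma_1+\sigma_2)$. We obtain the exact identity

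$${\rm Tr}\,d(\gamma-\gamma')=\langle L\rangle-\tfrac12\big(R[s]-R[s']\big)-{\rm Re\,Tr}\big(\delta s'\alpha^\dagger[d,\alpha]+\delta s[d,\alpha]\alpha^\dagger\big).\tag{S3}$$

If $|d|\le E/6$, then

$$\tfrac12|R[s]|\le\tfrac34{\rm Tr}\,|d|\,\delta s^2\le\tfrac18{\rm Tr}\,E\,\delta s^2,$$

and likewise for $s'$. With $\|\cdot\|_2$ the Hilbert-Schmidt norm per volume,

$$|{\rm Tr}\,\delta s'\alpha^\dagger[d,\alpha]|\le\tfrac12\|E^{1/2}\delta s'\|_2\,\|[d,\alpha]E^{-1/2}\|_2\le\tfrac1{16}{\rm Tr}\,E\,\delta s'^2+\langle Q^2q_z^2/E_2\rangle .$$

The other cross term has the same bound with $\delta s$ and $E_1$. Completing the square in (S2) gives

$$\Omega-\Omega_{\rm FF}\ge\tfrac1{16}{\rm Tr}\,E(\delta s^2+\delta s'^2)+\sum_{\mathbf q}\Big[\int T\Big|\alpha_{\mathbf q}-\frac{\varphi_{\mathbf q}}T\Big|^2+G(\mathbf q)|\varphi_{\mathbf q}|^2\Big],\tag{S4}$$

which implies (7).

Suppose $G(\mathbf q)>0$ for all $\mathbf q\ne0$. Then $\Omega=\Omega_{\rm FF}$ forces $\varphi=\varphi_0$, $s=\sigma$ and $\alpha=\varphi_0/2E$. Equation (S1) gives $|\varphi_0|=\Delta$, which proves uniqueness. It remains to check the hypotheses of (7) and the sign of $G$.

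### C. Estimates across the crossover

Choose units with $E_*=1$, and let $\epsilon=\min E$. Thus $\epsilon=\Delta$ for $\tilde\mu>0$, and $\epsilon=1$ otherwise. All implicit constants in this section are universal. Directly from the definitions,

$$1+k^2\lesssim E/\epsilon,\qquad\int E^{-j}\lesssim\epsilon^{1-j}\ \ (j=2,3),\qquad k(1-\sigma)\lesssim1,\qquad n_a\gtrsim\Delta^2/\epsilon^2 .$$

Put $h=\tilde\lambda\epsilon$, which is small in cases (i) and (ii). By (6), $Q\lesssim h\epsilon$, so $|d|\lesssim hE$.

Use $|\sigma_1-\sigma_2|\le(1-\sigma_1)+(1-\sigma_2)$, $k\le k_{1,2}+q/2$ and $1+q^2\lesssim A/\epsilon$. These give

$$|L|\lesssim Q(1+q)\lesssim hA,\qquad M\lesssim Q^2q^2/\epsilon\lesssim h^2A .$$

For small $h$, therefore, $|d|\le E/6$ and $T\ge A/2$, and (S4) applies. Write

$$G=D-J-\frac{\tilde\lambda q_z}{16\pi}+\frac{R_*q^2}{32\pi},\qquad D=\int\Big(\frac1{2E}-\frac1A\Big),\qquad J=\int\Big(\frac1T-\frac1A\Big).$$

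**Bound on $J$ for all $q$.** We have $|J|\le2\int(|L|+M)/A^2$. For $q\le4$, this is $\lesssim Q/\epsilon+Q^2/\epsilon^2$. For $q\ge4$, we have $A\gtrsim k_i^2+q^2$, so $\int A^{-2}\lesssim1/q$ and $\int(E_iA^2)^{-1}\lesssim1/(\epsilon q^3)$. In both ranges,

$$|J|\lesssim h .\tag{S5}$$

**Bound on $J$ for $q\le\epsilon$.** Here $E$ varies only by a bounded factor within distance $q$ of $\mathbf k$. Also,

$$|\nabla E|\lesssim1+k,\qquad|\nabla\sigma|\lesssim(1+k)/E,\qquad|\nabla\nabla\sigma|\lesssim1/(\epsilon E).$$

The linear part of $L$ is $L_0=Qq_z\sigma+3Qk_z\,\mathbf q\cdot\nabla\sigma$. Taylor's theorem gives

$$|L|,|L_0|\lesssim\frac{Qq}\epsilon,\qquad|L-L_0|\lesssim\frac{Qq^2}{\epsilon^2},\qquad\Big|\frac1{A^2}-\frac1{4E^2}\Big|\lesssim\frac q{\epsilon E^2}.$$

Using $\Delta^2/E^2=1-\sigma^2$ and integrating by parts,

$$\int\frac{L_0}{4E^2}=\frac{Qq_z}{4\Delta^2}\int\big[\sigma(1-\sigma^2)-(3\sigma-\sigma^3-2)\big]=\frac{Qq_zn_a}{2\Delta^2}=\frac{\tilde\lambda q_z}{16\pi}.$$

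Now integrate the identity $T^{-1}-A^{-1}=(M-L)/A^2+(L-M)^2/(A^2T)$. The result is

$$\Big|J+\frac{\tilde\lambda q_z}{16\pi}\Big|\lesssim\frac{Qq^2}{\epsilon^3}+\frac{Q^2q^2}{\epsilon^4}\lesssim\frac{hq^2}{\epsilon^2}.\tag{S6}$$

**Lower bounds on $D$.** Shifting momenta gives

$$D=\int\frac{(E_1-E_2)^2}{4E_1E_2A}.$$

For $\epsilon\le t\le1$, consider the region

$$t\le k_2^2-\max(\tilde\mu,0)\le2t,\qquad\mathbf k_2\cdot\mathbf q\ge k_2q/2 .$$

Its volume is of order $t$. In it, $k_2$ is of order 1, $E_2$ is of order $t$, and $\xi_2\ge\Delta$. Hence $E_1-E_2\gtrsim\xi_1-\xi_2\gtrsim q$, and the region contributes $\gtrsim\min(q^2/t^2,1)$. Summing over $t=2^j\epsilon$ yields

$$D\gtrsim\frac{q^2}{\epsilon^2}\quad(q\le\epsilon),\qquad D\gtrsim1+\ln\frac{\min(q,1)}\epsilon\quad(q\ge\epsilon).\tag{S7}$$

For $q\ge2$, use $A\ge2k^2+q^2/2-2$ and $\int[(k^2+x^2)^{-1}-k^{-2}]=-x/4\pi$. Then

$$D\ge\chi+\frac{\sqrt{q^2/4-1}}{8\pi}\ge\chi+\frac{q-2}{16\pi}.\tag{S8}$$

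Here $\chi\ge-1/8\pi$ because $E\le k^2+1$, and $\chi\to\infty$ as $\epsilon\to0$.

**Proof of (i).** For $q\le\epsilon$, (S7) dominates (S6) when $h$ is small. For $q\ge\epsilon$, (S7) and (S8) give $D\gtrsim1+q$. This exceeds $|J|+\tilde\lambda q/16\pi$ when $\tilde\lambda$ is below a universal constant. Thus $G>0$ for $\mathbf q\ne0$.

**Proof of (ii).** Let $\tilde\lambda$ be bounded by any fixed number, and let $\epsilon$ be small. The range $q\le\epsilon$ is treated as before. For $\epsilon\le q\le\sqrt\epsilon$, $D$ exceeds a positive constant while $|J|+\tilde\lambda q/16\pi\to0$. For $\sqrt\epsilon\le q\le2$, $D\to\infty$ uniformly. So $G>0$ for $0<q\le2$.

For larger $q$, (S5) and (S8) give, with units restored,

$$G\ge\chi+\frac{(1-\tilde\lambda)q}{16\pi}+\frac{R_*q^2}{32\pi}-Ck_*\qquad(q\ge2k_*).\tag{S9}$$

This is positive for $\tilde\lambda\le1$ and small $\epsilon$. ∎

### D. BEC limit

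For case (iii), choose units with $\tilde\mu=-1$. Constants may now depend on $\lambda_1$. As $\Delta\to0$, we have $n_a=(\Delta^2/16\pi)[1+O(\Delta^2)]$, so $Q=2\tilde\lambda+O(\Delta^2)$. The weights

$$E^\pm=(\xi\pm d)/\sigma$$

therefore satisfy $E^\pm\gtrsim1+k^2$.

Since $E^\pm\sigma=\xi\pm d$, we can repeat the derivation of (S2) with the weight $E^+$ for $s$ and $E^-$ for $s'$. This absorbs the drift term completely. We obtain (S4) as an equality, with first term $\frac14{\rm Tr}(E^+\delta s^2+E^-\delta s'^2)$ and with $T=E_1^++E_2^-$.

Again $G(0)=0$. Also $\nabla G(0)=0$, because integration by parts gives

$$\int\frac{\mathbf q\cdot\nabla(d/\sigma)}{4E^2}=\frac1{2\Delta^2}\int d\;\mathbf q\cdot\nabla\sigma=\frac{Qq_zn_a}{2\Delta^2}=\frac{\tilde\lambda q_z}{16\pi}.$$

At $\Delta=0$, $T$ becomes $T_0=2k^2+q^2/2+2+2\tilde\lambda q_z$. The function $G-R_*q^2/32\pi$ becomes

$$G_0=\frac1{8\pi}\Big[\sqrt{1+\frac{q^2}4+\tilde\lambda q_z}-1-\frac{\tilde\lambda q_z}2\Big]\ge\frac{(1-\tilde\lambda^2)q^2}{32\pi(2+q)}.$$

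Both $T$ and $T_0$ are $\gtrsim1+k^2+q^2$. Their difference is $O(\Delta^2(1+q))$, and its first two $\mathbf q$ derivatives are $O(\Delta^2)$. Hence $G-R_*q^2/32\pi-G_0$ is $O(\Delta^2)$ for all $q$, and its Hessian is $O(\Delta^2)$ for $q\le1$.

This difference vanishes at $\mathbf q=0$ together with its gradient, so it is $O(\Delta^2\min(q^2,1))$. For small $\Delta$, it follows that $G>0$ for $\mathbf q\ne0$. ∎

### E. Broken translation symmetry for $\lambda>1$

Set $R_*=1$, so that $q_c=\lambda-1$ and $\eta_c=-q_c^2/4$. Constants may depend on $\lambda$, and $o(1)$ refers to $\tilde\mu\to0^+$.

On the branch (6), let $\Delta$ range over the interval where $|8\pi\chi-q_c^2/4|\le q_c^2/32$. At weak pairing, $\chi$ is of order $\sqrt{\tilde\mu}\ln(\tilde\mu/\Delta)$. On this interval, therefore, $\ln(\tilde\mu/\Delta)$ is of order $\tilde\mu^{-1/2}$, and $\Delta$ is smaller than any power of $\tilde\mu$.

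Write $O^*(X)$ for a quantity bounded by $X$ times a fixed power of $1/\tilde\mu$. Then $Q=O^*(\Delta^2)$ and $\eta=-8\pi\chi+o(1)$.

**Slow plane waves.** By Sec. C, (S4) applies and $G>0$ for $0<q\le2k_*$. For $2k_*\le q\le q_c/2$, (S9) gives

$$8\pi G\ge\tfrac14(q-q_c)^2-\tfrac1{32}q_c^2-o(1)>0 .$$

So the FF state lies below every other plane wave with momentum within $q_c/2$ of $Q\hat{\mathbf z}$. Its energy gain over the normal state is

$$\Omega_{\rm n}-\Omega_{\rm FF}=\int\frac{(E-|\xi|)^2}{2E}+O^*(\Delta^4)\gtrsim\sqrt{\tilde\mu}\,\Delta^2 .\tag{S10}$$

**Fast plane waves.** Take $\varphi=\sqrt t\,e^{i\mathbf P\cdot\mathbf r}$ with $P\ge q_c/3$. Put

$$x=k^2+P^2/4-\mu,\qquad y=|\mathbf P\cdot\mathbf k|,\qquad X=\sqrt{x^2+t}.$$

Including gapless states, $\Omega=\int[x-\max(X,y)+t/2k^2]+w(\mathbf P)t$. Let $W(\mathbf P)=\partial_t\Omega|_{t=0}$. Then

$$\partial_t\Omega-W=\int_{y<x}\Big(\frac1{2x}-\frac1{2X}\Big)-\int_{x<y<X}\frac1{2X}.$$

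The region $k\ge2P$ shows that the first integral is $\gtrsim\min(t/P^3,P)$. The second runs over shells of energy width $\lesssim t/P^2$ inside the two Fermi balls $(\mathbf k\pm\mathbf P/2)^2<\mu$. It is therefore $\lesssim\min(\sqrt\mu\,t/P^4,\mu^{3/2}/P^2)$, which is $o(1)$ times the first. Thus

$$\partial_t\Omega\ge W(\mathbf P)+c\min(t/P^3,P).\tag{S11}$$

Explicitly, $8\pi W=\frac12(P-\lambda P_z)+\frac14P^2-\eta+o(1)$, uniformly in $\mathbf P$. Hence

$$\zeta\equiv-\min_{P\ge q_c/3}W=\frac{\eta-\eta_c}{8\pi}+o(1),$$

and the minimum is attained at some $\mathbf P_0=q_c\hat{\mathbf z}+o(1)$. As $\Delta$ crosses its interval, $\zeta$ passes continuously between negative and positive values of order one. We can therefore choose $\Delta$ so that $\zeta=\Delta^{3/2}$.

Since $W<0$ only for bounded $P$, integrating (S11) gives $\Omega-\Omega_{\rm n}\ge-C\zeta^2=-C\Delta^3$ for every fast wave. By (S10), the FF state is the unique best plane wave.

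**Instability.** Add $\tau e^{i\mathbf P_0\cdot\mathbf r}$ to the FF field, and put $\mathbf q=\mathbf P_0-Q\hat{\mathbf z}$. The FF state is gapped, so second-order perturbation theory applies. The energy changes by $\mathcal M\tau^2+o(\tau^2)$, with

$$\mathcal M=w(\mathbf P_0)+\int\Big[\frac1{2k^2}-\frac{U_1U_2}{A+Qq_z}-\frac{(1-U_1)(1-U_2)}{A-Qq_z}\Big],\qquad U=\frac{1+\sigma}2 .$$

Dropping the last term gives an upper bound. Let $\theta$ be the indicator of $\xi>0$, and let $B=|\xi_1|+|\xi_2|$, so that $B\gtrsim1+k^2$. The function $W$ is Lipschitz in $\mathbf P$ and $\mu$ near $\mathbf P_0$, and $Q=O^*(\Delta^2)$. Therefore

$$\mathcal M-W(\mathbf P_0)\le\int\Big(\frac{\theta_1\theta_2}B-\frac{U_1U_2}A\Big)+O^*(\Delta^2).$$

Replacing $A$ by $B$ costs at most $\int\sum_i(E_i-|\xi_i|)/B^2=O^*(\Delta^2)$. Next put $f=\theta-U={\rm sgn}(\xi)(1-|\sigma|)/2$, so that

$$\theta_1\theta_2-U_1U_2=f_1\theta_2+f_2\theta_1-f_1f_2 .$$

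Outside the shell $|\xi_i|\le\tilde\mu/2$, we have $|f_i|\le\Delta^2/4\xi_i^2$, which contributes $O^*(\Delta^2)$. The two shells are disjoint, so this also bounds the $f_1f_2$ term.

On shell 1, $\theta_2=1$. The density of states times the angular average of $1/B$ is Lipschitz in $\xi_1$, with constant $O^*(1)$. Since $f$ is odd in $\xi$, this shell contributes at most $O^*(1)$ times $\int_{|\xi|\le\tilde\mu/2}|\xi f|\,d\xi$, which is $O^*(\Delta^2)$. Shell 2 is treated in the same way. Altogether,

$$\mathcal M\le-\Delta^{3/2}+O^*(\Delta^2)<0 .$$

A two-wave field thus lies strictly below every plane wave. Its energy and the plane-wave minimum are both continuous in $(\mu,\nu)$, so the inequality persists on an open set. ∎

### F. Superfluid density and sound

Restore $m$. The transformation $\psi\to e^{iQz/2}\psi$, $b\to e^{iQz}b$ changes the Hamiltonian (1) exactly as

$$H(\nu)\to H\Big(\nu-\frac{\kappa Q}{2m}\Big)+\frac{NQ^2}{8m}+\frac{Q\hat P_z}{2m},$$

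where $\hat P_z$ is the conserved momentum. By the assumption in the main text, the transformed state has $\hat P_z=0$. Its energy density is then

$$\mathcal E(n,Q)=\frac{nQ^2}{8m}+\mathcal E_0\Big(n,\nu-\frac{\kappa Q}{2m}\Big).$$

The Hellmann-Feynman theorem gives $\partial_\nu\mathcal E_0=n_b$. Setting $\partial_Q\mathcal E=0$ yields $Q=2\kappa n_b/n$.

Next, $n_s\equiv4m\,\partial_Q^2\mathcal E=n+(\kappa^2/m)\partial_\nu^2\mathcal E_0$. Differentiating the equilibrium condition with respect to $\nu$ gives $\partial Q/\partial\nu=2\kappa\,\partial_\nu^2\mathcal E_0/n_s$. Eliminating $\partial_\nu^2\mathcal E_0$ gives the second relation in (8).

Finally, the continuity and Josephson equations are

$$\partial_tn+2\partial_z\mathcal E_Q=0,\qquad\partial_tQ+2\partial_z\mathcal E_n=0 .$$

Linearizing them gives $c_\pm=2\sqrt{\mathcal E_{nn}\mathcal E_{QQ}}\pm2\mathcal E_{nQ}$. Differentiating the equilibrium condition with respect to $n$ gives $\mathcal E_{nQ}=-(n_s/4m)\,\partial Q/\partial n$. This proves the third relation.

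## References

1. P. Fulde and R. A. Ferrell, Phys. Rev. **135**, A550 (1964).
2. A. I. Larkin and Yu. N. Ovchinnikov, Sov. Phys. JETP **20**, 762 (1965).
3. D. E. Sheehy and L. Radzihovsky, Phys. Rev. Lett. **96**, 060401 (2006).
4. H. Wu and J. E. Thomas, Phys. Rev. Lett. **108**, 010401 (2012); A. Jagannathan *et al.*, Phys. Rev. Lett. **116**, 075301 (2016).
5. J. Jie and P. Zhang, Phys. Rev. A **95**, 060701(R) (2017).
6. L. He, H. Hu and X.-J. Liu, Phys. Rev. Lett. **120**, 045302 (2018); arXiv:1705.04830.
7. F. Qin, J. Jie, W. Yi and G.-C. Guo, Phys. Rev. A **97**, 033610 (2018); arXiv:1801.07448.
8. D. F. Agterberg and R. P. Kaur, Phys. Rev. B **75**, 064511 (2007); O. Dimitrova and M. V. Feigel'man, Phys. Rev. B **76**, 014522 (2007).
9. R. L. Frank, C. Hainzl, R. Seiringer and J. P. Solovej, J. Amer. Math. Soc. **25**, 667 (2012); C. Hainzl and R. Seiringer, J. Math. Phys. **57**, 021101 (2016).
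10. A. Deuchert, A. Geisinger, C. Hainzl and M. Loss, Ann. Henri Poincaré **19**, 1507 (2018).
11. V. Gurarie and L. Radzihovsky, Ann. Phys. **322**, 2 (2007).
12. J. Avron, R. Seiler and B. Simon, J. Funct. Anal. **120**, 220 (1994).
13. A. J. Leggett, J. Stat. Phys. **93**, 927 (1998).
14. F. Werner, L. Tarruell and Y. Castin, Eur. Phys. J. B **68**, 401 (2009).
15. G. I. Martone, Y. Li, L. P. Pitaevskii and S. Stringari, Phys. Rev. A **86**, 063621 (2012); Y.-C. Zhang *et al.*, Phys. Rev. A **94**, 033635 (2016).
16. B. Mukherjee *et al.*, Phys. Rev. Lett. **122**, 203402 (2019).
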